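\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{hypothesis}{Hypothesis}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\sH}{\mathscr H}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\dev}{\operatorname{dev}}

\title[The instability index of rotating viscous stars]
{A Min--Max Proof of the Instability Index Formula\\
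for Rigidly Rotating Viscous Stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Cheng, Lin, and Wang: the number of
unstable axisymmetric modes of a rigidly rotating viscous star, counted with
algebraic multiplicity, is the Morse index of the energy at fixed mass and
total angular momentum.  Reflection in a meridional plane preserves the
viscous dissipation and reverses the Coriolis force.  This symmetry forces
all unstable eigenvalues of the linearized Navier--Stokes--Poisson (NSP)
generator to be real and semisimple.  Eliminating the azimuthal velocity then
leaves a Hermitian form that increases with the growth rate and reduces to
the constrained second variation at growth rate zero.  The count follows
from the min--max principle and the intermediate value theorem.  No
Kelvin--Tait--Chetaev theorem, Routh reduction, or homotopy of operator
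pencils is needed.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A viscous gaseous star with density $\rho$ and velocity $v$ is governed, in
the region $\Omega(t)=\{\rho(t,\cdot)>0\}\subset\R^3$, by the NSP system
\[
\left\{
\begin{aligned}
 \partial_t\rho+\nabla\cdot(\rho v)&=0,\\
 \rho(\partial_tv+v\cdot\nabla v)+\nabla P(\rho)
   &=\nabla\cdot\mathbb T(v)-\rho\nabla V_\rho,
\end{aligned}
\right.
\qquad
 V_\rho(x)=-\int_{\R^3}\frac{\rho(y)}{|x-y|}\,dy.
\]
The viscous stress is $\mathbb T(v)=2\nu_s\dev e(v)+\nu_b(\nabla\cdot v)\,\mathrm{Id}$
with constants $\nu_s,\nu_b>0$, where $e(v)$ is the symmetric gradient and
$\dev$ denotes the trace-free part.  The boundary moves with the gas, and the
density and the total traction vanish on it.  Let $h(\rho)=\int_0^\rho
P'(s)s^{-1}ds$ be the enthalpy, and let $(r,\theta,z)$ be cylindrical
coordinates.  A rigid rotation $(\bar\rho(r,z),\omega re_\theta)$ is
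stationary when, for some constant $c$,
\begin{equation}
 h(\bar\rho)+V_{\bar\rho}-\tfrac12\omega^2r^2+c=0
 \quad\text{in }\Omega:=\{\bar\rho>0\}.                 \label{eq:equilibrium}
\end{equation}

Viscosity dissipates energy and conserves mass and total angular momentum.
One therefore expects a growing mode for each direction in which the energy
can be lowered with these two quantities fixed.  For axisymmetric
perturbations this is the main index theorem of Cheng, Lin, and Wang
\cite[Theorem~1.1]{CLW}.  Their proof rests on an abstract
Kelvin--Tait--Chetaev (KTC) theorem, obtained by a Gohberg--Sigal homotopy of
quadratic pencils.  To apply it, they remove the rigid velocities by means of
four moment identities and a Routh reduction, and they follow Jordan chains
through each change of variables.  We show that the axisymmetric problem has
a self-adjoint structure that makes these steps unnecessary.  This structure
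also shows that the growing modes do not oscillate and carry no Jordan
blocks.  That conclusion is not in \cite{CLW} and, to our knowledge, is new
for rotating stars.

Without viscosity, index formulas were proved by Lin and Zeng \cite{LZ} for
spherical stars and by Lin and Wang \cite{LW} for rotating ones.  The radial
viscous problem was treated in \cite{CLWradial}; there the Coriolis force is
absent, and the unstable eigenvalues are shown to be real.  For a rotating
viscous incompressible liquid, Solonnikov \cite{Sol} proved instability when
the second variation of the energy takes negative values.

Our method combines two known ideas.  The first is to freeze the growth rate
in the viscous term and study the resulting monotone family of variational
problems.  Guo and Tice \cite{GT} did this for the Rayleigh--Taylor problem
and Jang and Tice \cite{JT} for nonrotating stars.  Lafitte and Nguyen
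\cite{LN} used the higher eigenvalue curves as well, and a general theory for
self-adjoint operator functions is given in \cite{EL}.  The second idea is to
separate the meridional and azimuthal velocities.  This is classical for
axisymmetric flows \cite{Chandra} and underlies \cite{LW}.  In the form of
the $t$--$\varphi$ reflection, it is the basis of the variational principle
of Prabhu, Schiffrin, and Wald \cite{PSW} for perfect-fluid relativistic
stars.  The observation made here is that, after the viscous azimuthal
equation is solved, the Coriolis force contributes one more monotone term,
whose limit is exactly the correction for fixed angular momentum.

We now fix the notation for the theorem.  With $\Phi(\rho)=\int_0^\rho h(s)\,ds$,
let
\[
 E=\int\Bigl(\tfrac12\rho|v|^2+\Phi(\rho)+\tfrac12\rho V_\rho\Bigr)dx,\qquad
 M=\int\rho\,dx,\qquad J=\int\rho\,rv_\theta\,dx.
\]
Let $X$ be the space of complex axisymmetric functions on $\Omega$, extended
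by zero, for which $\|\sigma\|_X^2=\int h'(\bar\rho)|\sigma|^2dx$ is finite.
Let $X_0=\{\sigma\in X:\int\sigma\,dx=0\}$ and $I=\int r^2\bar\rho\,dx$, and put
\begin{equation}
 Q_0[\sigma]=\|\sigma\|_X^2+\int V_\sigma\overline\sigma\,dx,\qquad
 Q_J[\sigma]=Q_0[\sigma]+\frac{\omega^2}{I}\Bigl|\int r^2\sigma\,dx\Bigr|^2.
                                                        \label{eq:Q}
\end{equation}
We use one symbol for a Hermitian form $Q[\cdot,\cdot]$, linear in its first
argument, and for its diagonal $Q[\cdot]$.  Its Morse index $n^-(Q)$ is the
supremum of the dimensions of the subspaces on which it is negative definite.
The linearized generator $\cA=\cA_{\rm NSP}$, acting on all axisymmetric
perturbations, is defined in \eqref{eq:generator}.  We write $N_+(\cA)$ for
the sum of the ranks of its Riesz projections at the spectral points in
$\C_+=\{\Ree\lambda>0\}$.

\begin{hypothesis}
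\label{hyp:EOS}
The pressure law $P$ belongs to $C^1([0,\infty))$, $P(0)=0$, and $P'(s)>0$
for $s>0$.  The enthalpy is finite, and $\liminf_{s\downarrow0}h'(s)>0$.
\end{hypothesis}

Every pressure law admitted in \cite{CLW} satisfies this hypothesis, because
there $h'(s)$ is asymptotic to a positive multiple of $s^{\gamma_0-2}$ with
$4/3<\gamma_0<2$.  As in \cite{CLW}, a solution of \eqref{eq:equilibrium} is
called \emph{regular} if $\bar\rho\in C_c(\R^3)$ is axisymmetric, nonnegative,
and not identically zero, and $\Omega$ is a connected Lipschitz domain.

\begin{theorem}
\label{thm:main}
Assume Hypothesis~\ref{hyp:EOS}, and let $(\bar\rho,\omega re_\theta)$ be a
regular equilibrium.  Then $\cA$ has only finitely many spectral points in
$\C_+$, each is an eigenvalue of finite algebraic multiplicity, and
\begin{equation}
 N_+(\cA)=n^-\bigl(Q_J|_{X_0}\bigr)
 =n^-\Bigl(D^2(E+cM-\omega J)\big|_{\{\delta M=\delta J=0\}_{\rm ax}}\Bigr).
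                                                        \label{eq:main}
\end{equation}
In particular, an exponentially growing axisymmetric mode exists precisely
when $Q_J$ takes a negative value on $X_0$.  Moreover, all eigenvalues in
$\C_+$ are real and semisimple, and none exceeds $(4\pi\max\bar\rho)^{1/2}$.
\end{theorem}

Apart from its last sentence, this is \cite[Theorem~1.1]{CLW}.  The speed of
rotation is arbitrary, and no constraint or parity is imposed on the
perturbations.

The argument runs as follows.  Write a velocity perturbation as $w+\psi$,
with $w$ meridional and $\psi$ azimuthal.  Changing the sign of the
meridional kinetic energy turns the second variation of the energy into a
form for which $\cA$ is symmetric.  This form is strictly negative on growing
modes, so their eigenvalues are real and semisimple.  For a growth rate
$\lambda>0$, the continuity equation gives
$\sigma=-\lambda^{-1}\nabla\cdot(\bar\rho w)$, and the azimuthal equation gives
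$\psi=-(\lambda+D)^{-1}Gw$.  Here $D\ge0$ is the azimuthal viscous operator
and $G$ is the Coriolis operator.  In the remaining equation for $w$, the
growth rate enters only through
\[
 \lambda^2,\qquad\lambda,\qquad\lambda(\lambda+D)^{-1},
\]
all of which increase with $\lambda$.  As $\lambda\downarrow0$, the third
tends to the projection onto the rigid rotation $re_\theta$, and this
produces the last term of $Q_J$.  Each negative direction of $Q_J|_{X_0}$
thus starts one increasing eigenvalue curve below zero, and that curve
crosses zero exactly once.

The proof depends on axisymmetry, and it does not yield the abstract KTC
theorem of \cite{CLW}, which covers gyroscopic systems with no reflection
symmetry.  The applications to slowly rotating branches,
\cite[Theorems~1.2 and~1.3]{CLW}, combine the index formula with a separate
study of the equilibria, which we do not revisit.

In Section~\ref{sec:linearization} we define the generator and show that its
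unstable spectrum is discrete, real, and semisimple.  In
Section~\ref{sec:index} we count it.  Appendix~\ref{app:estimates} proves the
basic estimates.  No result of \cite{CLW} is assumed.

\section{Linearized NSP and reflection symmetry}
\label{sec:linearization}

The assumptions of Theorem~\ref{thm:main} are in force from now on.

\subsection{The generator in the rotating frame}

Let $H$ be the space of complex axisymmetric vector fields on $\Omega$ with
finite norm $\|u\|_H^2=\int\bar\rho|u|^2dx$.  Let $\cV$ be the space of
axisymmetric fields in $H^1(\Omega;\C^3)$, and let $\sH=X\times H$.  Set
\begin{gather*}
 \cC u=-\nabla\cdot(\bar\rho u),\qquad
 Gu=2\omega e_z\times u=2\omega(u_re_\theta-u_\theta e_r),\\
 d[u]=\int_\Omega\bigl(2\nu_s|\dev e(u)|^2+\nu_b|\nabla\cdot u|^2\bigr)dx.
\end{gather*}
The operator $G$ is bounded and skew-adjoint on $H$.  In the rotating frame
the linearized equations read
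\[
 \sigma_t=\cC u,\qquad
 u_t+Gu+\nabla\bigl(h'(\bar\rho)\sigma+V_\sigma\bigr)
 =\bar\rho^{-1}\nabla\cdot\mathbb T(u),
\]
with zero viscous traction on $\partial\Omega$.  We use the weak realization
of \cite[Section~3.1]{CLW}.  A pair $U=(\sigma,u)\in X\times\cV$ belongs to
$\Dom(\cA)$, and $\cA U=(\cC u,f)$, if $f\in H$ satisfies
\begin{equation}
 (f,u')_H+d[u,u']+(Gu,u')_H+Q_0[\sigma,\cC u']=0
 \qquad\text{for all }u'\in\cV.                         \label{eq:generator}
\end{equation}
The following facts show in particular that this definition makes sense.
They are proved in Appendix~\ref{app:estimates}.

\begin{lemma}
\label{lem:basic}
Put $a=4\pi\max\bar\rho$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item The embedding $X\subset L^2(\Omega)$ and the map $\cC:\cV\to X_0$ are
bounded, and
\begin{equation}
 \int_\Omega\phi\,\cC u\,dx=\int_\Omega\bar\rho\,u\cdot\nabla\phi\,dx
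 \qquad(u\in\cV,\ \phi\in H^1(\Omega)).                 \label{eq:Green}
\end{equation}
\item The map $\sigma\mapsto V_\sigma$ is compact from $X$ to $H^1(\Omega)$,
and $n^-(Q_J)<\infty$.  Also $Q_0[\cC u]\ge-a\|u\|_H^2$ for $u\in\cV$.
\item On $\cV$, the norm $(d[u]+\|u\|_H^2)^{1/2}$ is equivalent to the $H^1$
norm.  The embedding $\cV\subset H$ is dense and compact.
\item The range $\cC\cV$ is dense in $X_0$.
\end{enumerate}
\end{lemma}

\subsection{Discreteness of the unstable spectrum}

We use the analytic Fredholm theorem \cite[Theorem~VI.14]{RS}: if $T(\lambda)$
is an analytic family of compact operators on a connected open set and
$1-T(\lambda)$ is invertible at one point, then $(1-T(\lambda))^{-1}$ exists
off a discrete set and is meromorphic.  We also recall that a pole of the
resolvent of a closed operator is an eigenvalue, and that the range of its
Riesz projection is the generalized eigenspace
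\cite[Section~VIII.8]{Yosida}.

\begin{lemma}
\label{lem:discrete}
The operator $\cA$ is closed, and each of its spectral points in $\C_+$ is a
pole of the resolvent.
\end{lemma}

\begin{proof}
The gravitational force $K(\sigma,u)=(0,-\nabla V_\sigma)$ is a compact
operator on $\sH$ by Lemma~\ref{lem:basic}(ii).  Let $\cA_0=\cA-K$.  By
\eqref{eq:Green}, the equation $(\lambda-\cA_0)U=F$ says that
$U\in X\times\cV$ and
\[
 \lambda(U,U')_{\sH}+d[u,u']+(Gu,u')_H+(\sigma,\cC u')_X-(\cC u,\sigma')_X
 =(F,U')_{\sH}
\]
for all $U'=(\sigma',u')\in X\times\cV$.  The left side is a bounded form on
$X\times\cV$.  For $U'=U$ its real part is $\Ree\lambda\,\|U\|_{\sH}^2+d[u]$,
which is coercive when $\lambda\in\C_+$ by Lemma~\ref{lem:basic}(iii).  The
Lax--Milgram theorem gives $\|(\lambda-\cA_0)^{-1}\|\le1/\Ree\lambda$ on
$\C_+$.  In particular $\cA_0$ and $\cA$ are closed.  In the factorization
\[
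 \lambda-\cA=\bigl(1-K(\lambda-\cA_0)^{-1}\bigr)(\lambda-\cA_0),
\]
the first factor is invertible for $\Ree\lambda>\|K\|$, so the analytic
Fredholm theorem applies.
\end{proof}

\subsection{Reflection in a meridional plane}

The matrix $S=\operatorname{diag}(1,-1,1)$ leaves $\Omega$ and every
axisymmetric scalar function invariant.  On axisymmetric fields it acts by
\[
 (\cR u)(x)=Su(Sx),\qquad\text{that is,}\qquad
 \cR u=u_re_r-u_\theta e_\theta+u_ze_z.
\]
Thus $\cR$ is a self-adjoint involution of $H$ that preserves $\cV$, and
\begin{equation}
 d[\cR u,\cR u']=d[u,u'],\qquad\cC\cR=\cC,\qquad G\cR=-\cR G.
                                                        \label{eq:reflection}
\end{equation}
The first two identities hold because $S$ is orthogonal, and the third is
seen from the components.  The eigenspaces of $\cR$ for $+1$ and $-1$ consist
of the meridional and the azimuthal fields.  We write
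\[
 H=H_{\rm m}\oplus H_\theta,\qquad\cV=\cV_{\rm m}\oplus\cV_\theta,\qquad
 u=w+\psi.
\]
By \eqref{eq:reflection}, this splitting is orthogonal for both
$(\cdot,\cdot)_H$ and $d$, the operator $\cC$ vanishes on $\cV_\theta$, and $G$
maps each of $H_{\rm m}$, $H_\theta$ into the other.

The next proof is the usual argument for eigenvectors of definite type in an
indefinite inner product space; see \cite{Bognar}.

\begin{proposition}
\label{prop:real}
Every eigenvalue $\lambda\in\C_+$ of $\cA$ is real, and
$\Ker(\cA-\lambda)^2=\Ker(\cA-\lambda)$.
\end{proposition}

\begin{proof}
On $\sH$ consider the Hermitian form
\[
 B[U,U']=Q_0[\sigma,\sigma']-(u,\cR u')_H.
\]
For $U,U'\in\Dom(\cA)$, testing \eqref{eq:generator} with $\cR u'$ gives
\[
 B[\cA U,U']=Q_0[\cC u,\sigma']+Q_0[\sigma,\cC u']+d[u,\cR u']+(\cR Gu,u')_H.
\]
The right side is Hermitian in $(U,U')$, by \eqref{eq:reflection} and
$(\cR G)^*=-G\cR=\cR G$.  Hence
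\begin{equation}
 B[\cA U,U']=B[U,\cA U'].                               \label{eq:symmetric}
\end{equation}

Now let $\cA U=\lambda U$ with $U=(\sigma,w+\psi)\ne0$, so that $\cC u=\lambda\sigma$
and $f=\lambda u$.  The real part of \eqref{eq:generator} with $u'=u$ is
\[
 \Ree\lambda\,\bigl(Q_0[\sigma]+\|u\|_H^2\bigr)=-d[u]\le0.
\]
Consequently
\[
 B[U]=Q_0[\sigma]+\|u\|_H^2-2\|w\|_H^2\le-2\|w\|_H^2.
\]
If $w=0$, then $\sigma=\lambda^{-1}\cC w=0$ and $B[U]=\|\psi\|_H^2>0$, which
contradicts this inequality.  So $w\ne0$ and $B[U]<0$.

By \eqref{eq:symmetric}, $\lambda B[U]=\overline\lambda B[U]$, and therefore
$\lambda$ is real.  If $U=(\cA-\lambda)U'$ for some $U'\in\Dom(\cA)$, then
\eqref{eq:symmetric} gives $B[U]=B[U',(\cA-\lambda)U]=0$, which is impossible.
\end{proof}

\section{The instability index}
\label{sec:index}

Lemma~\ref{lem:discrete} and Proposition~\ref{prop:real} show that
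\begin{equation}
 N_+(\cA)=\sum_{\lambda>0}\dim\Ker(\cA-\lambda).        \label{eq:geometric}
\end{equation}
To evaluate the sum we use the min--max principle in the following standard
form \cite[Chapter~4]{Davies}.  Let $\mathcal W\subset\mathcal H$ be a dense
compact embedding of infinite-dimensional Hilbert spaces.  Let $t$ be a
bounded Hermitian form on $\mathcal W$ such that $t+C\|\cdot\|_{\mathcal H}^2$ is
coercive for some $C$.  Then $\mathcal H$ has an orthonormal basis of
eigenvectors of $t$, lying in $\mathcal W$.  The eigenvalues, listed in
nondecreasing order with multiplicity, tend to infinity, and the $k$th one is
\begin{equation}
 \inf_{\substack{Y\subset\mathcal W\\ \dim Y=k}}\
 \max_{\substack{w\in Y\\ \|w\|_{\mathcal H}=1}}t[w].   \label{eq:minmax}
\end{equation}

\subsection{Elimination of the azimuthal velocity}

By Lemma~\ref{lem:basic}(iii), this principle applies to $d$ on
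$\cV_\theta\subset H_\theta$.  We obtain an orthonormal basis $(\phi_j)_{j\ge0}$
of $H_\theta$ and numbers $0\le\delta_0\le\delta_1\le\cdots$ with
$d[\psi,\phi_j]=\delta_j(\psi,\phi_j)_H$ for $\psi\in\cV_\theta$.

If $d[\psi]=0$, then $e(\psi)=0$, so $\psi(x)=b_0+b\times x$ on the connected
set $\Omega$.  Axisymmetry makes $b_0$ and $b$ parallel to $e_z$, and $b_0=0$
because $\psi$ is azimuthal.  Conversely $d[re_\theta]=0$.  Hence
\[
 0=\delta_0<\delta_1,\qquad\text{and we may take}\qquad\phi_0=I^{-1/2}re_\theta.
\]
For $w\in\cV_{\rm m}$, formula \eqref{eq:Green} with $\phi=r^2$ gives
$(Gw,re_\theta)_H=2\omega\int\bar\rho\,rw_r\,dx=\omega\int r^2\,\cC w\,dx$.
Comparing with \eqref{eq:Q}, we find
\begin{equation}
 Q_0[\cC w]+|(Gw,\phi_0)_H|^2=Q_J[\cC w].               \label{eq:QJ}
\end{equation}
For $\lambda\ge0$ define a bounded Hermitian form on $\cV_{\rm m}$ by
\begin{equation}
 t_\lambda[w]=Q_J[\cC w]+\lambda^2\|w\|_H^2+\lambda\,d[w]
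   +\sum_{j\ge1}\frac{\lambda}{\lambda+\delta_j}\,|(Gw,\phi_j)_H|^2,
                                                        \label{eq:t}
\end{equation}
and let $\Ker t_\lambda=\{w\in\cV_{\rm m}:t_\lambda[w,w']=0\text{ for all }
w'\in\cV_{\rm m}\}$.

\begin{lemma}
\label{lem:elimination}
For $\lambda>0$, the map $(\sigma,w+\psi)\mapsto w$ is an isomorphism from
$\Ker(\cA-\lambda)$ onto $\Ker t_\lambda$.
\end{lemma}

\begin{proof}
Put $f=\lambda u$ in \eqref{eq:generator} and test separately with azimuthal
and meridional fields.  An element $(\sigma,w+\psi)$ of $X\times\cV$ lies in
$\Ker(\cA-\lambda)$ if and only if $\sigma=\lambda^{-1}\cC w$ and
\begin{align}
 \lambda(\psi,\psi')_H+d[\psi,\psi']+(Gw,\psi')_H&=0
     &&(\psi'\in\cV_\theta),                            \label{eq:azimuthal}\\
 \lambda^2(w,w')_H+\lambda\,d[w,w']+Q_0[\cC w,\cC w']-\lambda(\psi,Gw')_H&=0
     &&(w'\in\cV_{\rm m}).                              \label{eq:meridional}
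\end{align}
For each $w\in\cV_{\rm m}$, equation \eqref{eq:azimuthal} has exactly one
solution $\psi\in\cV_\theta$, by the Lax--Milgram theorem.  Its coefficients
are $(\psi,\phi_j)_H=-(Gw,\phi_j)_H/(\lambda+\delta_j)$, so
\[
 -\lambda(\psi,Gw')_H=\sum_{j\ge0}\frac{\lambda}{\lambda+\delta_j}\,
   (Gw,\phi_j)_H\,\overline{(Gw',\phi_j)_H}.
\]
The term $j=0$ has coefficient one.  By \eqref{eq:QJ}, the left side of
\eqref{eq:meridional} is therefore $t_\lambda[w,w']$.
\end{proof}

\subsection{Monotone eigenvalue curves}

\begin{proposition}
\label{prop:count}
We have $\sum_{\lambda>0}\dim\Ker t_\lambda=n^-(t_0)$, and
$\Ker t_\lambda=\{0\}$ for $\lambda>\sqrt a$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:basic}(ii) gives $Q_J[\cC w]+a\|w\|_H^2\ge0$, and hence
\begin{equation}
 t_\lambda[w]+a\|w\|_H^2\ge\lambda^2\|w\|_H^2+\lambda\,d[w].
                                                        \label{eq:coercive}
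\end{equation}
For $\lambda>0$ the min--max principle thus applies to $t_\lambda$ on
$\cV_{\rm m}\subset H_{\rm m}$.  Let $\beta_1(\lambda)\le\beta_2(\lambda)\le\cdots$
be the eigenvalues, so that
\[
 \dim\Ker t_\lambda=\#\{k:\beta_k(\lambda)=0\}.
\]
By \eqref{eq:coercive}, $\beta_k(\lambda)\ge\lambda^2-a$, which is positive for
$\lambda>\sqrt a$.

Let $0<s<\lambda$.  Each of the coefficients $\lambda^2$, $\lambda$, and
$\lambda/(\lambda+\delta_j)$ in \eqref{eq:t} lies between its value at $s$ and
$(\lambda/s)^2$ times that value.  The remaining part $Q_J[\cC w]+a\|w\|_H^2$ of
$t_\lambda[w]+a\|w\|_H^2$ is nonnegative and independent of $\lambda$.  So
\eqref{eq:minmax} yields
\[
 \beta_k(s)+\lambda^2-s^2\le\beta_k(\lambda)
 \le(\lambda/s)^2\bigl(\beta_k(s)+a\bigr)-a.
\]
Thus $\beta_k$ is continuous and strictly increasing on $(0,\infty)$.

If $k>n^-(t_0)$, every $k$-dimensional subspace of $\cV_{\rm m}$ contains a
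vector $w$ with $\|w\|_H=1$ and $t_0[w]\ge0$.  Then
$\beta_k(\lambda)\ge\lambda^2$, and $\beta_k$ has no zero.

If $k\le n^-(t_0)$, choose a $k$-dimensional subspace $Y$ on which $t_0$ is
negative definite.  As $\lambda\downarrow0$,
\[
 0\le t_\lambda[w]-t_0[w]
 \le\lambda^2\|w\|_H^2+\lambda\,d[w]+\lambda\delta_1^{-1}\|Gw\|_H^2
 \longrightarrow0
\]
uniformly on the unit sphere of $Y$.  Hence $\beta_k(\lambda)<0$ for small
$\lambda>0$, and $\beta_k$ has exactly one zero.  Summing over $k$ proves the
formula.
\end{proof}

\subsection{Proof of the index formula}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:geometric}, Lemma~\ref{lem:elimination}, and
Proposition~\ref{prop:count},
\[
 N_+(\cA)=n^-(t_0),\qquad t_0[w]=Q_J[\cC w].
\]
If $t_0$ is negative definite on a subspace, then $\cC$ maps it injectively
onto a $Q_J$-negative subspace of $X_0$.  Conversely, let
$\sigma_1,\dots,\sigma_k$ be a basis of a $Q_J$-negative subspace of $X_0$.
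Since $\cC\cV_{\rm m}=\cC\cV$ is dense in $X_0$, we can choose
$w_i\in\cV_{\rm m}$ with $\cC w_i$ so close to $\sigma_i$ that the matrix
$(t_0[w_i,w_j])$ is negative definite.  Therefore
$n^-(t_0)=n^-(Q_J|_{X_0})$, and this number is finite by
Lemma~\ref{lem:basic}(ii).  Together with Lemma~\ref{lem:discrete} and
Propositions~\ref{prop:real} and~\ref{prop:count}, this proves everything
except the second equality in \eqref{eq:main}.

For that equality we complete the square, as in \cite{CLW}:
\[
 E+cM-\omega J=\int\Bigl(\tfrac12\rho\,|v-\omega re_\theta|^2+\Phi(\rho)
   +\tfrac12\rho V_\rho+\bigl(c-\tfrac12\omega^2r^2\bigr)\rho\Bigr)dx.
\]
Along a smooth real perturbation $(\sigma,u)$ with $\sigma$ supported in
$\Omega$, the second variation at the equilibrium is
$Q_0[\sigma]+\|u\|_H^2$.  By definition, $D^2(E+cM-\omega J)$ is the
continuous Hermitian extension of this form to $\sH$.  The constraints are
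\[
 \delta M=\int\sigma\,dx=0,\qquad
 \delta J=\omega\int r^2\sigma\,dx+(u,re_\theta)_H=0.
\]
Their solutions are parametrized bijectively by $\sigma\in X_0$ and
$u^\perp\in H$ with $(u^\perp,re_\theta)_H=0$, through
\[
 u=u^\perp-\frac\omega I\Bigl(\int r^2\sigma\,dx\Bigr)re_\theta.
\]
In these variables the second variation is $Q_J[\sigma]+\|u^\perp\|_H^2$,
whose Morse index is $n^-(Q_J|_{X_0})$.
\end{proof}

\appendix

\section{Basic estimates}
\label{app:estimates}

Apart from the explicit constant $a$, the statements of
Lemma~\ref{lem:basic} have counterparts in \cite{CLW}.  The arguments for (i)
and (iv) follow that paper, and the one for (iv) goes back to \cite{LZ}.

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(i) By Hypothesis~\ref{hyp:EOS}, $h'$ has a positive lower bound on
$(0,\max\bar\rho]$, so $X\subset L^2(\Omega)$ continuously.  Since
$V_{\bar\rho}\in C^1(\R^3)$, equation \eqref{eq:equilibrium} shows that
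$h(\bar\rho)$ is $C^1$ in $\Omega$ with bounded gradient.  Hence
$\bar\rho\in C^1(\Omega)$, and the functions
\[
 \nabla\bar\rho=\frac{\nabla h(\bar\rho)}{h'(\bar\rho)},\qquad
 h'(\bar\rho)|\nabla\bar\rho|^2=\frac{|\nabla h(\bar\rho)|^2}{h'(\bar\rho)},\qquad
 h'(\bar\rho)\bar\rho^{\,2}=\bar\rho P'(\bar\rho)
\]
are bounded.  Thus $\cC u=-u\cdot\nabla\bar\rho-\bar\rho\,\nabla\cdot u$ satisfies
$\|\cC u\|_X\le C\|u\|_{H^1}$.  The field $\bar\rho u\in H^1(\Omega)$ has zero
trace, because $\bar\rho$ is continuous and vanishes on $\partial\Omega$.
Green's formula gives \eqref{eq:Green}, and the choice $\phi=1$ gives
$\cC u\in X_0$.

(ii) The Newtonian potential is bounded from $L^2(\Omega)$ to $H^2(\Omega)$,
hence compact into $H^1(\Omega)$ by Rellich's theorem.  So $Q_J$ differs from
$\|\cdot\|_X^2$ by a compact form, and $n^-(Q_J)<\infty$.  For $\sigma=\cC u$,
Poisson's equation and \eqref{eq:Green} give
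\[
 \frac1{4\pi}\|\nabla V_\sigma\|_{L^2(\R^3)}^2
 =-\int\sigma\overline{V_\sigma}\,dx
 =-\int\bar\rho\,u\cdot\nabla\overline{V_\sigma}\,dx
 \le\|\bar\rho u\|_{L^2}\|\nabla V_\sigma\|_{L^2(\R^3)}.
\]
It follows that
$-\int V_\sigma\overline\sigma\,dx\le4\pi\|\bar\rho u\|_{L^2}^2\le a\|u\|_H^2$.

(iii) Since $\nu_s,\nu_b>0$, the form $d[u]$ is comparable to
$\|e(u)\|_{L^2}^2$.  Korn's second inequality on a bounded Lipschitz domain
\cite{Nitsche} states that
$\|u\|_{H^1}\le C(\|e(u)\|_{L^2}+\|u\|_{L^2})$.  The embedding $H^1\subset L^2$ is
compact and $\|\cdot\|_H$ is a continuous norm on $L^2$.  Ehrling's lemma
therefore gives
$\|u\|_{L^2}\le\varepsilon\|u\|_{H^1}+C_\varepsilon\|u\|_H$ for every
$\varepsilon>0$, and the equivalence of norms follows.  The same two facts
make $\cV\subset H$ compact.  For density, restrict a field in $H$ to compact
axisymmetric subsets of $\Omega$ and mollify with a radial kernel.

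(iv) Let $\zeta\in X_0$ be orthogonal to $\cC\cV$, and put
$\phi=h'(\bar\rho)\zeta\in L^2_{\rm loc}(\Omega)$.  Given
$\chi\in C_c^\infty(\Omega;\C^3)$, let $\chi^\sharp$ be its average under
rotations about the $z$-axis.  Then $\chi^\sharp/\bar\rho\in\cV$, and since
$\phi$ is axisymmetric,
\[
 \int\phi\,\overline{\nabla\cdot\chi}\,dx
 =\int\phi\,\overline{\nabla\cdot\chi^\sharp}\,dx
 =-\bigl(\zeta,\cC(\chi^\sharp/\bar\rho)\bigr)_X=0.
\]
So $\phi$ is constant on the connected set $\Omega$, and
$\|\zeta\|_X^2=\phi\int\overline\zeta\,dx=0$.
\end{proof}

\end{document}
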